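\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem*{A}{Theorem A}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lloc}{L^1_{\rm loc}}

\begin{document}

\title[Meromorphic continuation and non-polar sets]
{Meromorphic continuation and the rate of convergence of rational
interpolants on non-polar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary asymptotic distribution of interpolation points, we
show that the rate of convergence of a row of multipoint Pad\'e
approximants on any non-polar set determines the region of meromorphic
continuation, and that the row diverges quasi-everywhere beyond that
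region. Both results are sharp, since every polar set of type $F_\sigma$
can be exceptional. This extends a theorem of Bello Hern\'andez and de la
Calle Ysern, corrects its statement, and answers their question on
pointwise divergence.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Rate of convergence and meromorphic continuation}
The speed at which a function is approached by rational functions with a
bounded number of poles measures how far the function can be continued.
For best approximation on a regular compact set, this is the content of
classical theorems of Bernstein, Walsh, Saff, and Gonchar (see
\cite{gonsaff}). For the rows of the classical Pad\'e table, the rate at a
single point already determines the disk of meromorphy \cite{gonrows}.
Interpolation with an arbitrary distribution of nodes was treated by Bello
Hern\'andez and de la Calle Ysern in \cite{BC}, which we quote from its
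arXiv version.

Let $f$ be analytic near a compact set $\Sigma$, and let
$\{\Pi_{n,m}\}_{n\ge m}$ be the $m$th row of its multipoint Pad\'e
approximants, for a table of nodes in $\Sigma$ with asymptotic
distribution $\mu$. Put
$$
\rho_\mu(z)=\exp\int\log|z-\zeta|\,d\mu(\zeta),\qquad
E_\mu(r)=\{z\in\C:\rho_\mu(z)<r\},
$$
and $\rho_\mu(K)=\sup_K\rho_\mu$. Let $R_{\mu,m}$ be the supremum of the
$r$ for which $f$ continues to $E_\mu(r)$ with at most $m$ poles, and let
$D_{\mu,m}=E_\mu(R_{\mu,m})$. Precise definitions are given in Section
\ref{definitions}. The main result of \cite{BC} is the following.

\begin{A}
Assume that $\C\setminus\Sigma$ is connected and that $f$ is single-valued
on the union of $D_{\mu,m}$ and a neighborhood of $\Sigma$. Let $f$ be
defined on a regular compact set $K$ on which $\rho_\mu$ attains its
maximum at some point outside the interior of $\Sigma$. If
\begin{equation}\label{old}
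\limsup_{n\to\infty}\|f-\Pi_{n,m}\|_K^{1/n}\le\frac{\rho_\mu(K)}{R}<1,
\end{equation}
then $R_{\mu,m}\ge R$.
\end{A}

Single-valuedness is used in the proofs of \cite{BC}, but it is not listed
among the hypotheses of \cite[Theorem 4.1]{BC}. It is automatic when, for
instance, $\Sigma$ is convex or $\Sigma\subset D_{\mu,m}$. In general it
must be assumed: we show in Remark \ref{remC2} that the statement is false
without it.

The case $m=0$, $K=\Sigma$ of Theorem A goes back to Grothmann
\cite{grothmann}. Kovacheva \cite{kovacheva} deduced from Theorem A the
existence of subsequences with the exact rate on compact subsets of
$D_{\mu,m}\setminus\Sigma$, when $D_{\mu,m}$ is connected and contains
$\Sigma$. For further work on these approximants see \cite{calle,CM}.

Our aim is to find out exactly what has to be required of $K$. We prove
that its position with respect to $\Sigma$ is irrelevant, that regularity
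can be replaced by non-polarity, and that a pointwise estimate can replace
the uniform one. For irregular $K$ the number $\rho_\mu(K)$ has to be
replaced by the supremum of $\rho_\mu$ on $K$ up to polar sets, and this
constant is best possible. The set $\Sigma$ may also separate the plane,
provided that $\rho_\mu$ is not constant on any of its holes.

\subsection{Pointwise behavior of row sequences}
When the table is newtonian, that is, when each set of nodes contains the
preceding one, the row diverges at every point outside
$\overline{D}_{\mu,m}\cup\Sigma$. This is \cite[Proposition 3.2]{BC},
which extends work of Wallin \cite{wallin}. The same assertion for general
tables is left as an open problem in \cite{BC}, even for $m=0$. We show
that it is true quasi-everywhere and false everywhere. More precisely,
$$
\limsup_{n\to\infty}|f(z)-\Pi_{n,m}(z)|^{1/n}\ge
\frac{\rho_\mu(z)}{R_{\mu,m}}
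$$
at all points of the plane outside a polar set of type $F_\sigma$, however
$f$ is defined off $\Sigma$. Conversely, given $\mu$, $m$, and any polar
set of type $F_\sigma$, there are a function with $R_{\mu,m}<\infty$ and a
table for which the row converges on that set faster than any geometric
progression. The answer is thus the same as the one found by Lelong
\cite{lelong} and Sathaye \cite{sathaye} for the convergence sets of
divergent power series in two variables.

Section \ref{definitions} collects notation and auxiliary results. The
pointwise rate is obtained in Section \ref{pointwise}, and the extension
of Theorem A, which is Theorem \ref{main}, in Section \ref{continuation}.
Section \ref{exceptional} shows that these results are sharp.

\section{Definitions and auxiliary results}\label{definitions}

\subsection{Potential theory}
Let $\Sigma\subset\C$ be compact, $\Omega=\C\setminus\Sigma$, and let
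$\mu$ be a probability measure on $\Sigma$. The function $u=\log\rho_\mu$
is subharmonic in $\C$ and harmonic off the support of $\mu$. The sets
$E_\mu(r)$, $0<r<\infty$, are open and bounded.

A set is polar if it lies in a Borel set of logarithmic capacity zero, and
``quasi-everywhere'' (q.e.) means outside a polar set. Polar sets have
Hausdorff dimension zero, and countable unions of them are polar. We use
the following standard facts; see \cite[Section 3.4]{ransford} and
\cite[Theorem 4.1.9]{hormander}. The constant $-\infty$ is allowed as a
subharmonic function.

\begin{lem}\label{standard}
Let $\{u_n\}$ be subharmonic and locally uniformly bounded above in a
domain $G$, and let $\bar u$ be the upper semicontinuous regularization of
$\limsup u_n$.
\begin{itemize}
\item[i)] The function $\bar u$ is subharmonic, $\bar u=\limsup u_n$ q.e.,
and $\limsup\max_K u_n\le\max_K\bar u$ for each compact $K\subset G$.
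\item[ii)] Either $u_n\to-\infty$ locally uniformly, or a subsequence
converges in $\Lloc(G)$ to a subharmonic function.
\item[iii)] If $u_n\to\psi$ in $\Lloc(G)$ with $\psi$ subharmonic, then
$\bar u=\psi$ and the Riesz measures $\Delta u_n/2\pi$ converge vaguely to
$\Delta\psi/2\pi$.
\end{itemize}
\end{lem}

Let $\Theta_p$ be the normalized zero counting measure of a polynomial
$p$. If the $w_n$ are monic of degree $n$, have their zeros in $\Sigma$,
and $\Theta_{w_n}\to\mu$ in the weak$^*$ sense, then
\begin{equation}\label{nodes}
\tfrac1n\log|w_n|\to u\quad\text{in $\Lloc(\C)$ and locally uniformly in
$\Omega$}.
\end{equation}
In particular, $\limsup\|w_n\|_K^{1/n}\le\rho_\mu(K)$ for every compact
set $K$.

For a bounded set $K$ define
$$
\rho^*_\mu(K)=\inf\{t\ge0:\ \rho_\mu\le t\ \text{q.e. on }K\}.
$$
The infimum is attained. It is positive if $K$ is not polar, because
$\{\rho_\mu=0\}$ is polar. A compact set $K$ is called regular if the
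unbounded component $G$ of $\overline{\C}\setminus K$ has a Green function
$g_G(\cdot,\infty)$ that tends to zero at every point of $\partial G$.

\begin{lem}\label{regular}
If $K$ is a regular compact set, then $\rho_\mu^*(K)=\rho_\mu(K)$.
\end{lem}

\begin{proof}
Put $c=\log\rho^*_\mu(K)$. The function $u-g_G(\cdot,\infty)$ is
subharmonic and bounded above in $G$, and its upper limit is at most $c$
at quasi-every point of $\partial G$. By the extended maximum principle
\cite[Theorem 3.6.9]{ransford}, $u\le g_G(\cdot,\infty)+c$ in $G$. A
domain is non-thin at its boundary points \cite[Theorem 3.8.3]{ransford}.
Hence $u\le c$ on $\partial G$, and then on $K$ by the maximum principle.
\end{proof}

\subsection{Sets of meromorphy}
Let $f$ be analytic near $\Sigma$ and fix an integer $m\ge0$. We say that
$f$ \emph{continues to $E_\mu(r)$ with at most $m$ poles} if there are an
open set $V\supset\Sigma$ where $f$ is analytic and a meromorphic function
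on $E_\mu(r)\cup V$, with at most $m$ poles counting multiplicities, that
equals $f$ on $V$. This function is also denoted by $f$. The supremum
$R_{\mu,m}$ of such $r$ is positive, since $\rho_\mu$ has a positive
minimum off any open neighborhood of $\Sigma$. We shall use two
conditions.
\begin{itemize}
\item[(C1)] $\rho_\mu$ is not constant on any component of $\Omega$.
\item[(C2)] $f$ continues to $D_{\mu,m}=E_\mu(R_{\mu,m})$ with at most $m$
poles.
\end{itemize}
The first holds whenever $\Omega$ is connected. The second is the
single-valuedness required in Theorem A.

\begin{lem}\label{automatic}
Condition {\rm (C2)} holds if $\rho_\mu(\Sigma)<R_{\mu,m}$, and also if
$\Sigma$ is convex.
\end{lem}

\begin{proof}
For $r<R_{\mu,m}$ let $f_r$ be a continuation to $E_\mu(r)$. If
$r>\rho_\mu(\Sigma)$, every component of $E_\mu(r)$ meets $\Sigma$.
Otherwise $u$ would be harmonic near the closure of that component and
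equal to $\log r$ on its boundary, which is impossible. So in the first
case the $f_r$ agree with one another and define the required
continuation.

If $\Sigma$ is convex, let $\pi(z)$ be the point of $\Sigma$ nearest to
$z$. The distance to each point of $\Sigma$ increases along the segment
from $\pi(z)$ to $z$. Hence this segment lies in $E_\mu(r)$ whenever $z$
does, and $f_r(z)$ is obtained by continuing $f$ along it. Therefore the
$f_r$ agree with one another, and with $f$ on a fixed
$\varepsilon$-neighborhood of $\Sigma$.
\end{proof}

The first case includes the equilibrium measure of a regular set $\Sigma$
with connected complement.

\subsection{Multipoint Pad\'e approximants}
From now on the table of nodes is given by polynomials $w_n$ as in
\eqref{nodes}, with $\Theta_{w_n}\to\mu$. For $n\ge m$ choose polynomials
$P_n$ and $Q_n\not\equiv0$ with $\deg P_n\le n-m$ and $\deg Q_n\le m$ such
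that $(Q_nf-P_n)/w_{n+1}$ is analytic near $\Sigma$. The quotient
$\Pi_n=\Pi_{n,m}=P_n/Q_n$ does not depend on the choice. We do not cancel
common factors, and we normalize $Q_n$ as a product of factors $z-\zeta$
with $|\zeta|\le1$ and $1-z/\zeta$ with $|\zeta|>1$. Then
$\max_{|z|=1}|Q_n|\ge1$, and
\begin{equation}\label{Q}
\left(\frac{\delta}{1+|z|}\right)^m\le|Q_n(z)|\le(1+|z|)^m,
\end{equation}
where the lower bound holds if $z$ is at distance at least
$\delta\in(0,1]$ from the zeros of $Q_n$. Put
\begin{equation}\label{s}
s_n=Q_{n-1}P_n-Q_nP_{n-1}=Q_nQ_{n-1}(\Pi_n-\Pi_{n-1}).
\end{equation}

Suppose that $f$ continues to $E_\mu(R)$, $0<R<\infty$, with at most $m$
poles. Take $V$ bounded, put $U=E_\mu(R)\cup V$, and let $q$ be the monic
polynomial whose zeros are the poles of $f$ in $U$. Define
$$
X_n=\begin{cases}q\,(Q_nf-P_n)&\text{in }U,\\
-q\,P_n&\text{in }\C\setminus U,\end{cases}
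\qquad F_n=\frac{X_n}{w_{n+1}}.
$$
The functions $F_n$ are analytic in $U$, and in the whole plane
\begin{equation}\label{identity}
q\,s_n=Q_nX_{n-1}-Q_{n-1}X_n.
\end{equation}
The next lemma is the usual estimate from Hermite's formula (cf.
\cite[Lemma 2.3]{BC}).

\begin{lem}\label{direct}
If $K$ is a compact subset of $U$, or if $K=\C\setminus U$, then
$\limsup\|F_n\|_K^{1/n}\le1/R$. Consequently, for all $z\in\C$,
\begin{equation}\label{upper}
\limsup_{n\to\infty}|q(z)s_n(z)|^{1/n}\le
\limsup_{n\to\infty}|X_n(z)|^{1/n}\le\frac{\rho_\mu(z)}{R},
\end{equation}
and the functions $\frac1n\log|s_n|$ are locally uniformly bounded above.
\end{lem}

\begin{proof}
Let $r<R$ and let $K\subset U$ be compact. The set
$L=\Sigma\cup\{\rho_\mu\le r\}\cup K$ is compact, since $\rho_\mu$ is
continuous in $\Omega$, and it lies in $U$. Take a cycle $\Gamma$ in
$U\setminus L$ with index $1$ on $L$ and index $0$ off $U$. We claim that
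$$
F_n(z)=\frac1{2\pi i}\int_\Gamma
\frac{(qQ_nf)(t)}{w_{n+1}(t)}\,\frac{dt}{t-z},
\qquad z\in K\cup(\C\setminus U).
$$
Indeed, the rational function $(qP_n)(t)/(w_{n+1}(t)(t-z))$ is $O(t^{-2})$
at infinity. Its integral over $\Gamma$, divided by $2\pi i$, is therefore
$0$ for $z\in K$ and $F_n(z)$ for $z\notin U$. The claim follows from
Cauchy's theorem applied to $F_n$ in $U$.

On $\Gamma$ we have $\rho_\mu>r$, so \eqref{nodes} and \eqref{Q} give the
bound $1/r$. Now let $r\to R$. Then \eqref{upper} follows from
\eqref{identity}. The last assertion follows from \eqref{identity} and the
maximum principle on large disks.
\end{proof}

Call a circle \emph{admissible} if it avoids the zeros of $q$ and, for all
large $n$, stays at distance at least $n^{-2}$ from the zeros of $Q_n$. By
the Borel--Cantelli lemma, almost every circle with a given center is
admissible. On such a circle $|Q_n|\ge c\,n^{-2m}$ for large $n$, with
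$c>0$.

\section{Pointwise behavior of row sequences}\label{pointwise}

In this section we assume (C1), (C2), and $R_{\mu,m}<\infty$. We use the
preceding notation with $R=R_{\mu,m}$, and write $D=D_{\mu,m}$.

The polynomials $s_n$ were compared with the potential of $\mu$ in
\cite{BC}, following Walsh's method of exact harmonic majorants
\cite{walsh}. That comparison is available only in $\Omega$. We add to it
the quotients $F_n$, which are analytic across $\Sigma$, and show that the
two sequences carry the same information.

\begin{propo}\label{key}
We have $\limsup|s_n|^{1/n}=\rho_\mu/R$ q.e. in $\Omega$, and
$\limsup|X_n|^{1/n}=\rho_\mu/R$ q.e. in $U$.
\end{propo}

\begin{proof}
Let $v$ be the regularization of $\limsup\frac1n\log|s_n|$ in $\C$, and
$v_1$ that of $\limsup\frac1n\log|F_n|$ in $U$. Set
$$
h=v-u+\log R\quad\text{in }\Omega,\qquad \chi=v_1+\log R\quad\text{in }U.
$$
An inequality between subharmonic functions that holds almost everywhere
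holds everywhere. Hence Lemma \ref{direct} and \eqref{identity} give
$$
v\le u-\log R\ \text{ in }\C,\qquad \chi\le0\ \text{ in }U,\qquad
h\le\chi\ \text{ in }\Omega\cap U.
$$
Both $h$ and $\chi$ are subharmonic and nonpositive. On each component of
its domain, each of them is therefore identically zero or everywhere
negative. The proof has three parts. We first show that the same
alternative holds on all components, then exclude the negative one, and
finally draw the conclusion.

1. We claim that $h$ and $\chi$ have the same zeros in $\Omega\cap U$.
Since $h\le\chi\le0$, it suffices to show that $h(z_0)<0$ implies
$\chi(z_0)<0$. By (C1) we may move $z_0$ slightly and assume that
$\rho_\mu(z_0)\ne R$. Choose $\theta$ with
$e^{v(z_0)}<\theta<\rho_\mu(z_0)/R$, and with $\theta>1$ if
$\rho_\mu(z_0)>R$. Take a closed disk $\Delta\subset\Omega\cap U$ centered
at $z_0$, with admissible boundary, so small that
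$$
\max_\Delta e^{v}<\theta<\min_\Delta\rho_\mu/R,
$$
and $\Delta\subset D$ if $z_0\in D$. By Lemma \ref{standard} i) and
\eqref{s}, $\|\Pi_n-\Pi_{n-1}\|_{\partial\Delta}\le\theta^n$ for large
$n$.

If $z_0\in D$, then $\theta<1$, and $f-\Pi_n=X_n/(qQ_n)$ tends to zero on
$\partial\Delta$. Summing the differences from $n+1$ to infinity gives
$\|f-\Pi_n\|_{\partial\Delta}=O(\theta^n)$. If $z_0\notin D$, then
$\theta>1$, and summing from a fixed index to $n$ gives the same estimate.
In both cases $\|X_n\|_{\partial\Delta}=O(\theta^n)$. By \eqref{nodes} and
the maximum principle,
$$
\limsup_{n\to\infty}\|F_n\|_\Delta^{1/n}\le
\frac{\theta}{\min_\Delta\rho_\mu}<\frac1R ,
$$
so $\chi(z_0)<0$, as claimed.

It follows that the open sets $\{h=0\}\cup\{\chi=0\}$ and
$\{h<0\}\cup\{\chi<0\}$ are disjoint. They cover $\Omega\cup U=\C$, so one
of them is empty.

2. Suppose that $h<0$ throughout $\Omega$. The open set $G=\{v<0\}$
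then contains $D$ and $\{z\in\Omega:\rho_\mu(z)\le R\}$. Choose a
subsequence $\Lambda$ along which $Q_n$ tends to a polynomial
$\widetilde Q$. It has degree at most $m$ and is not identically zero.

If $\Delta\subset G$ is a closed disk with admissible boundary, the series
$\sum(\Pi_n-\Pi_{n-1})$ converges uniformly on $\partial\Delta$. Hence
$P_n=Q_n\Pi_n$ converges along $\Lambda$ uniformly on $\partial\Delta$,
and so on $\Delta$. This defines an analytic function $\widetilde P$ in
$G$. The function $g=\widetilde P/\widetilde Q$ has at most $m$ poles in
$G$. Since $X_n\to0$ in $D$, we have $g=f$ in $D$.

Take an open set $V'$ with $\Sigma\subset V'\subset\overline{V'}\subset V$
and consider the compact sets
$$
L_r=\{z\in\C\setminus V':\rho_\mu(z)\le r\}.
$$
We know that $L_R\subset G$. Each point of $L_R\cap\partial V'$ is the
center of an open disk contained in $G\cap V\cap\Omega$. By (C1) and the
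minimum principle this disk meets $D$, so $g=f$ on it. Let $W$ be the
union of these disks. As $L_r$ decreases to $L_R$ when $r\downarrow R$,
there is $r>R$ with $L_r\subset G$ and $L_r\cap\partial V'\subset W$.

The function equal to $f$ on $V'$ and to $g$ on $E_\mu(r)\setminus V'$ is
then meromorphic in $E_\mu(r)\cup V'$ and has at most $m$ poles. This
contradicts $R=R_{\mu,m}$. Thus $h\equiv0$ and $\chi\equiv0$.

3. The assertion about $s_n$ now follows from Lemma \ref{standard} i). Let
$U_0$ be a component of $U$. Since $\chi\equiv0$, there are $z_0\in U_0$
and a subsequence along which $|F_n(z_0)|^{1/n}\to1/R$. By Lemma
\ref{standard}, along a further subsequence $\frac1n\log|F_n|$ converges
in $\Lloc(U_0)$ to a subharmonic function $\psi$ with $\psi\le-\log R$ and
$\psi(z_0)\ge-\log R$. Hence $\psi\equiv-\log R$.

By \eqref{nodes}, along this subsequence $\frac1n\log|X_n|\to u-\log R$ in
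$\Lloc(U_0)$. Lemma \ref{standard} and \eqref{upper} give the assertion
about $X_n$ q.e. in $U_0$. As $U$ has countably many components, the proof
is complete.
\end{proof}

\begin{thm}\label{rate}
Assume {\rm (C1)}, {\rm (C2)}, and $R_{\mu,m}<\infty$. There is a polar
set $Z$ of type $F_\sigma$ such that, for every function
$\varphi:\C\to\C$ equal to $f$ on $\Sigma$,
\begin{equation}\label{lower}
\limsup_{n\to\infty}|\varphi(z)-\Pi_{n,m}(z)|^{1/n}\ge
\frac{\rho_\mu(z)}{R_{\mu,m}},\qquad z\in\C\setminus Z.
\end{equation}
If moreover $\varphi=f$ in $D_{\mu,m}$ off the poles of $f$, then equality
holds outside a set of Hausdorff dimension zero. It holds q.e. when $f$
has exactly $m$ poles in $D_{\mu,m}$, and in particular when $m=0$.
\end{thm}

\begin{proof}
Let $Z$ consist of the points of $\Omega$ where
$\limsup|s_n|^{1/n}<\rho_\mu/R$ and the points of $\Sigma$ where
$\limsup|X_n|^{1/n}<\rho_\mu/R$. It is polar by Proposition \ref{key}. Its
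first part is the union of the sets
$$
\Omega\cap\{\rho_\mu\ge bR\}\cap\bigcap_{n\ge N}\{|s_n|\le a^n\},
\qquad N\in\mathbb{N},\quad 0<a<b\ \text{ rational},
$$
and the second part has a similar description. So $Z$ is of type
$F_\sigma$.

For any $z,c\in\C$ we have
$$
|Q_n(z)c-P_n(z)|\le(1+|z|)^m\,|c-\Pi_n(z)|,
$$
also when $Q_n(z)=0$. With $c=f(z)$ this proves \eqref{lower} on
$\Sigma\setminus Z$. On $\Omega\setminus Z$ we take $c=\varphi(z)$ and use
\begin{equation}\label{anyc}
s_n=Q_n\,(Q_{n-1}c-P_{n-1})-Q_{n-1}\,(Q_nc-P_n).
\end{equation}

Now let $\varphi=f$ in $D$ and let $q(z)\ne0$. Then
$\limsup|Q_n(z)\varphi(z)-P_n(z)|^{1/n}\le\rho_\mu(z)/R$. For
$z\in D\cup\Sigma$ this is \eqref{upper}. At the other points
$\rho_\mu(z)\ge R$, and $Q_n\varphi-P_n$ differs from $X_n/q$ by a bounded
sequence. So equality holds in \eqref{lower} outside $Z$, the zeros of
$q$, and the set
$$
Z'=\{z:\liminf|Q_n(z)|^{1/n}<1\}.
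$$
By \eqref{Q}, for each point of $Z'$ there is $k\in\mathbb{N}$ such that
the point is within $e^{-n/k}$ of a zero of $Q_n$ for infinitely many $n$.
Hence $Z'$ has Hausdorff dimension zero.

Finally, let $\deg q=m$. We have $X_n=Q_n\,qf-qP_n\to0$ locally uniformly
in $D$, and $qf$ does not vanish at the zeros of $q$. Therefore every
limit of the sequence $\{Q_n\}$ is divisible by $q$, and so is a nonzero
constant multiple of $q$. Thus $Z'$ contains only zeros of $q$.
\end{proof}

\begin{cor}\label{divergence}
Under the same hypotheses, the sequence $\{\Pi_{n,m}(z)\}_{n\ge m}$ is
unbounded at quasi-every $z$ with $\rho_\mu(z)>R_{\mu,m}$. In particular,
it diverges q.e. outside $\overline{D}_{\mu,m}\cup\Sigma$.
\end{cor}

\begin{rem}\label{newton}
Suppose that, for large $n$, $w_n$ and $w_{n+1}$ have a common monic
divisor $\omega_n$ of degree $n-k$, with $k$ fixed. Then \eqref{lower}
fails at no more than $k$ points of $\Omega$. Indeed, \eqref{identity}
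gives $s_n=\omega_nt_n$ with $\deg t_n\le k$. By \eqref{anyc}, at a point
of $\Omega$ where \eqref{lower} fails we have $\limsup|t_n|^{1/n}<1/R$. If
there were $k+1$ such points, Lagrange's formula would extend this
inequality to all of $\C$, contrary to Proposition \ref{key}. The case
$k=0$ is that of newtonian tables \cite[Propositions 3.2 and 4.2]{BC}.
\end{rem}

\section{Meromorphic continuation}\label{continuation}

We can now state the extension of Theorem A. The values of $f$ on
$K\setminus\Sigma$ may be arbitrary; they are not assumed to come from a
continuation of $f$.

\begin{thm}\label{main}
Assume {\rm (C1)} and {\rm (C2)}. Let $K$ be any bounded non-polar set on
which $f$ is defined, and let $R>0$. Suppose that
\begin{equation}\label{hypo}
\limsup_{n\to\infty}|f(z)-\Pi_{n,m}(z)|^{1/n}\le\frac{\rho^*_\mu(K)}{R}
\quad\text{for quasi-every }z\in K.
\end{equation}
Then $R_{\mu,m}\ge R$, so $f$ continues to $E_\mu(R)$ with at most $m$
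poles. If $K$ is a regular compact set, in any position with respect to
$\Sigma$, then $\rho_\mu^*(K)$ may be replaced by $\rho_\mu(K)$.
\end{thm}

\begin{proof}
We may assume that $R_{\mu,m}<\infty$. By \eqref{lower} and \eqref{hypo},
$\rho_\mu/R_{\mu,m}\le\rho^*_\mu(K)/R$ q.e. on $K$. Hence
$\rho^*_\mu(K)/R_{\mu,m}\le\rho^*_\mu(K)/R$. Since
$0<\rho_\mu^*(K)<\infty$, we get $R_{\mu,m}\ge R$. The last assertion is
Lemma \ref{regular}.
\end{proof}

\begin{cor}\label{exact}
Assume {\rm (C1)}, {\rm (C2)}, $R_{\mu,m}<\infty$, and that $f$ has
exactly $m$ poles in $D_{\mu,m}$. For every compact set
$K\subset D_{\mu,m}$ containing none of them,
$$
\frac{\rho^*_\mu(K)}{R_{\mu,m}}\le
\limsup_{n\to\infty}\|f-\Pi_{n,m}\|_K^{1/n}\le
\frac{\rho_\mu(K)}{R_{\mu,m}}.
$$
The two bounds coincide if $K$ is regular.
\end{cor}

\begin{proof}
The lower bound follows from \eqref{lower}. By the end of the proof of
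Theorem \ref{rate}, $|qQ_n|$ is bounded below on $K$ for large $n$. The
upper bound then follows from Lemma \ref{direct}.
\end{proof}

\begin{rem}
As in \cite{BC}, the upper limits in Theorems \ref{rate} and \ref{main}
may be taken along any sequence $\{n_k\}$ with $n_{k+1}/n_k\to1$. In
\eqref{s} one replaces $n-1$ by the preceding index $n'$. The proofs use
only that $n'/n\to1$.
\end{rem}

\begin{rem}\label{remC2}
Condition (C2) cannot be omitted, even under all the other hypotheses of
Theorem A. Let $\gamma$ be the closed left half of the unit circle and
$\Sigma=\{0\}\cup\gamma$. Let $f(z)=1/(1-z)$ near $0$ and $f=0$ near
$\gamma$. As zeros of $w_{n+1}$ take the $(n+1)$st roots of unity that lie
on $\gamma$, and put the remaining ones at $0$. Then
$$
\mu=\tfrac12\,\delta_0+\tfrac1{2\pi}\,d\theta|_\gamma,\qquad
\Pi_{n,0}(z)=1+z+\dots+z^n .
$$
On $K=\{|z|\le1/4\}$ we have $\|f-\Pi_{n,0}\|_K^{1/n}\to1/4$ and
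$\rho_\mu(K)\ge\rho_\mu(1/4)\ge1/2$. So \eqref{old} holds with $R=2$. But
$\rho_\mu\le\sqrt2$ on the closed unit disk. This disk thus lies in
$E_\mu(2)$, and it contains the pole $z=1$.

Connectedness of $\Sigma$ does not help. Let $\Sigma$ consist of the disk
$\Delta=\{|z+1|\le1/2\}$ and the polygonal arc with vertices $0$, $2-i$,
$2+i$, $-1+i$, $-1+i/2$. Let $f$ be the continuation along $\Sigma$ of
$\sum_{k\ge1}z^k/k$, and let $S_n$ be the partial sums of this series.
Inside the unit circle $S_n$ tends to a branch that differs from
$f|_\Delta$ by a nonzero constant. Outside it, $|S_n(z)|^{1/n}\to|z|$. By
Lemma \ref{standard}, $\frac1n\log|f-S_n|\to\log^+|z|$ in $\Lloc$ near
$\Delta$. So $f-S_n$ has $(t+o(1))n$ zeros in $\Delta$, with $0<t<1$, and
they have a limit distribution. Take them as nodes and put the other nodes
at $0$. Then $\Pi_{n,0}=S_n$. On $K=\{|z|\le\varepsilon\}$, \eqref{old}
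holds with $R$ of order $\varepsilon^{-t}$, which is arbitrarily large.
\end{rem}

\begin{rem}
Nor can (C1) be omitted. Let $\Sigma$ be the unit circle, $w_n=z^n-1$, and
$f(z)=1/z$ near $\Sigma$. Then $R_{\mu,0}=1$, (C2) holds, and
$\Pi_{n,0}=z^n$. If we set $f=0$ on $K=\{|z|\le1/2\}$, then \eqref{hypo}
holds with $R=2$.
\end{rem}

\section{Exceptional sets}\label{exceptional}

An elementary example already shows that divergence may fail at a
prescribed point. Let $f(z)=2/(1-z^2)$ and $|z_0|>1$. Choose $\xi_n\to-1$
with $\xi_n^{n+1}=(z_0-1)/(z_0+1)$. For large $n$ put
$w_{n+1}=(z-a_n)^{n+1}$, where $a_n=(\xi_n+1)/(\xi_n-1)\to0$. Then
$\mu=\delta_0$, $R_{\mu,0}=1$, and
$$
f(z)-\Pi_{n,0}(z)=w_{n+1}(z)\left(\frac1{w_{n+1}(1)(1-z)}+
\frac1{w_{n+1}(-1)(1+z)}\right).
$$
Since $w_{n+1}(-1)/w_{n+1}(1)=\xi_n^{n+1}$, we get
$\Pi_{n,0}(z_0)=f(z_0)$ for all large $n$.

To reach arbitrary polar sets we need a suitable exhaustion. Devices of
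this kind are familiar from the study of convergence sets
\cite{sathaye,MN}.

\begin{lem}\label{exhaust}
A nonempty polar set $Z$ of type $F_\sigma$ is the union of nonempty
compact sets $K_1\subset K_2\subset\cdots$ for which there are
$\varepsilon_k\in(0,1)$ with the following property: every $z\notin Z$
satisfies $\dist(z,K_k)\ge\varepsilon_k$ for infinitely many $k$.
\end{lem}

\begin{proof}
A compact polar set is totally disconnected, so each of its relatively
open subsets is a countable disjoint union of compact sets. Hence $Z$ is a
disjoint union of compact sets $C_1\neq\emptyset,C_2,\dots$, some possibly
empty. Put $K_k=C_1\cup\dots\cup C_k$, and take
$\varepsilon_k\downarrow0$ with $2\varepsilon_k\le\dist(C_i,C_l)$ for
$i<l\le k+1$. Suppose that for every large $k$ there is $i_k\le k$ with
$\dist(z,C_{i_k})<\varepsilon_k$. Then $i_{k+1}=i_k$ for large $k$, so $z$
belongs to one of the $C_i$.
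\end{proof}

\begin{thm}\label{sharp}
Let $\mu$ be any probability measure with compact support $S$. Let
$m\ge0$, $r>\rho_\mu(S)$, and $\Sigma=\{\rho_\mu\le r\}$. Let $R>r$ be
sufficiently close to $r$. For every polar set $Z$ of type $F_\sigma$
there are a function $f$, with $R_{\mu,m}=R$ and exactly $m$ poles in
$D_{\mu,m}$, and a table in $\Sigma$ with distribution $\mu$, such that:
\begin{itemize}
\item[i)] At each $z\in Z$ the row has a finite limit $\varphi(z)$, equal
to $f(z)$ if $z\in D_{\mu,m}$, and $|\varphi(z)-\Pi_{n,m}(z)|^{1/n}\to0$.
\item[ii)] For all $z\notin Z\cup S$ and $c\in\C$,
$\limsup|c-\Pi_{n,m}(z)|^{1/n}\ge\rho_\mu(z)/R$.
\end{itemize}
Also, for every compact set $K\subset E_\mu(R)\setminus S$ there are such
a function and such a table satisfying, in place of {\rm i)} and
{\rm ii)},
\begin{itemize}
\item[iii)] $\limsup\|f-\Pi_{n,m}\|_K^{1/n}=\rho^*_\mu(K)/R$.
\end{itemize}
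\end{thm}

Here $\Sigma$ is compact because $S\subset E_\mu(r)$, and its complement
is connected by the maximum principle. So (C1) holds, and (C2) holds by
Lemma \ref{automatic}.

\begin{proof}
We construct a series of polynomials that are extremely small on $Z$. Its
partial sums will interpolate the sum at so many points that every term of
the row can be obtained from one of them. The extra interpolation points
come from a factor whose zero alternates between two positions. Part 1
fixes these positions, part 2 defines the series, part 3 counts the zeros
of its tails, and part 4 defines $f$ and the table.

1. Let $\Omega_0$ be the unbounded component of $\C\setminus S$. By the
maximum principle it contains $\{\rho_\mu\ge r\}$. The open set
$G=E_\mu(r)\cap\Omega_0$ is nonempty and lies in $\Sigma$. Take a closed
disk $\Delta\subset G$ and two distinct interior points $b_0,b_1$ of it.
For $i=0,1$ put
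$$
\ell_i(z)=\log|z-b_{1-i}|-\log|z-b_i|.
$$
This function is positive on the ray that starts at $b_i$ and points away
from $b_{1-i}$. Let $\zeta_i$ be the first point of that ray outside
$E_\mu(r)$. Then $\zeta_i\in\Omega_0$ and $\rho_\mu(\zeta_i)=r$. Choose an
earlier point $\zeta_i'$ of the ray with
$[\zeta_i',\zeta_i)\subset G\setminus\Delta$. Fix $\kappa>0$ so small that
$$
u-\log r+\kappa|\ell_0|<0\quad\text{on }
\partial\Delta\cup\{\zeta_0',\zeta_1'\}.
$$
We require of $R$ that
$0<\log(R/r)<\kappa\min\{\ell_0(\zeta_0),\ell_1(\zeta_1)\}$.

Consider the subharmonic functions
\begin{equation}\label{psi}
\psi_i(z)=\max\bigl\{\kappa\log|z-b_i|,\
u(z)-\log R+\kappa\log|z-b_{1-i}|\bigr\},\qquad i=0,1,
\end{equation}
and their Riesz measures $\nu_i$. The second entry minus the first is
$u-\log R+\kappa\ell_i$. This is a nonconstant harmonic function on the
domain $\Omega_0\setminus\{b_0,b_1\}$, so the two entries differ almost
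everywhere in $G$. The difference is negative on $\partial\Delta$, whence
$\nu_i(\Delta)=\kappa$. It is also negative at $\zeta_i'$ and positive at
$\zeta_i$, so it vanishes at a point of $G\setminus\Delta$. By the maximum
principle, $\psi_i$ is not harmonic in any neighborhood of that point.
Therefore
\begin{equation}\label{mass}
\nu_i(G)>\kappa,\qquad i=0,1.
\end{equation}

2. Let $K_1\subset K_2\subset\cdots$ be nonempty compact polar sets and
let $\varepsilon_k\in(0,1)$; they will be specified in part 4. Call a
point $z\notin S$ \emph{free} if $\dist(z,K_k)\ge\varepsilon_k$ for
infinitely many $k$. Put
$$
M_k=2+\max_{K_k}|z|,\qquad
\delta_k=\frac1{k^2\log(M_k/\varepsilon_k)}.
$$
Since $K_k$ has capacity zero, there is a monic polynomial $T_k$ of some
degree $e_k\ge1$, with zeros in $K_k$, such that
$\|T_k\|_{K_k}\le\exp(-ke_k/\delta_k)$. A Fekete polynomial of large
degree will do \cite[Section 5.5]{ransford}.

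Let $k(j)$, $j\ge j_0$, be a nondecreasing sequence that takes every
positive integer value at least twice. Choose $j_0$ so large and the
growth so slow that $j\ge\max\{k^2,e_k/\delta_k\}$ whenever $k=k(j)$.
Define
$$
n_{j_0}=j_0,\qquad N_j=\lceil n_j/k(j)\rceil,\qquad n_{j+1}=n_j+N_j .
$$
Then $n_j\ge j$, and
\begin{equation}\label{N}
N_j\to\infty,\qquad N_j/n_j\to0,\qquad N_{j+1}/N_j\to1 .
\end{equation}
With $k=k(j)$, let $p_j=T_k^{\lceil\delta_kn_j/e_k\rceil}$. Its degree
$d_j$ lies between $\delta_kn_j$ and $2\delta_kn_j$. Hence
\begin{equation}\label{p}
\|p_j\|_{K_k}\le e^{-kn_j},\qquad
d_j\log(M_k/\varepsilon_k)\le 2N_j/k .
\end{equation}
The second inequality gives $d_j=o(N_j)$. It also gives
$\|p_j\|_L\le e^{o(N_j)}$ on each compact set $L$, and
$N_j^{-1}\log|p_j|\to0$ in $\Lloc(\C)$.

Take monic polynomials $Y_j$ of degree $N_j$ with zeros in $S$ and
$\Theta_{Y_j}\to\mu$. Let $W_{j_0}$ be monic of degree $n_{j_0}$ with
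zeros in $S$, and put $W_{j+1}=W_jY_j$. Then $\deg W_j=n_j$ and
$\Theta_{W_j}\to\mu$. Let $b_j$ be $b_0$ or $b_1$ according to the parity
of $j$, and set
$$
B_j(z)=R^{-n_j}\,W_j(z)\,(z-b_j)^{\lceil\kappa N_j\rceil}\,p_j(z).
$$
The degrees $\tau_j=\deg B_j=n_j+(\kappa+o(1))N_j$ are eventually
increasing, by \eqref{N}. We have
\begin{align}
\limsup_{j\to\infty}\|B_j\|_L^{1/n_j}&\le\rho_\mu(L)/R
&&\text{for every compact set }L,\label{B1}\\
\lim_{j\to\infty}\|B_j\|_{K_k}^{1/n_j}&=0
&&\text{for every }k,\label{B2}\\
\limsup_{j\to\infty}|B_j(z)|^{1/n_j}&=\rho_\mu(z)/R
&&\text{for every free point }z.\label{B3}
\end{align}
To see \eqref{B3}, take the values $k$ with
$\dist(z,K_k)\ge\varepsilon_k$, and for each of them an index $j$ with
$k(j)=k$ and $b_j\ne z$. For these indices \eqref{p} gives
$|p_j(z)|\ge\varepsilon_k^{d_j}=e^{-o(N_j)}$. By \eqref{B1}, the series
$\sum B_j$ converges locally uniformly in $E_\mu(R)$.

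3. We claim that, for large $j$, the tail $\sum_{l\ge0}B_{j+l}$ has at
least $\tau_j+m$ zeros in $\Sigma$, counting multiplicities. Write it as
$R^{-n_j}W_jH_j$, where $H_j=\sum_{l\ge0}H_{j,l}$ and
$$
H_{j,l}=R^{-(n_{j+l}-n_j)}\,Y_j\cdots Y_{j+l-1}\,
(z-b_{j+l})^{\lceil\kappa N_{j+l}\rceil}\,p_{j+l}.
$$
Let $j\to\infty$ with $j\equiv i\pmod 2$. The functions
$N_j^{-1}\log|H_{j,0}|$ and $N_j^{-1}\log|H_{j,1}|$ converge in $\Lloc(G)$
to the first and second entries of \eqref{psi}, respectively.

To estimate the other terms, fix a closed disk $L\subset G$. Put
$\lambda=\log(\rho_\mu(L)/R)<0$ and
$\beta_l=\kappa\log\|z-b_{j+l}\|_L$; the latter depends only on the parity
of $l$. By \eqref{N}, $|N_{j+l}-N_j|\le o(1)(n_{j+l}-n_j)$ uniformly in
$l$. Hence, given $\eta\in(0,-\lambda/2)$, for large $j$ and all $l\ge0$,
\begin{align*}
\log\|H_{j,l}\|_L&\le(\lambda+\eta)(n_{j+l}-n_j)+(\beta_l+\eta)N_{j+l}\\
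&\le(\lambda+2\eta)(n_{j+l}-n_j)+(\beta_l+\eta)N_j .
\end{align*}
The integers $n_{j+l}-n_j$ increase strictly with $l$, and
$(n_{j+l}-n_j)/N_j\to l$ for fixed $l$. Summing over even and odd $l$
separately, we see that the functions $N_j^{-1}\log|H_j|$ are uniformly
bounded above on $L$, and that
$$
\limsup_{j\to\infty}\frac1{N_j}\log\Bigl\|\sum_{l\ge2}H_{j,l}\Bigr\|_L
\le2\lambda+\max\{\beta_0,\lambda+\beta_1\}.
$$
When $L$ shrinks to a point $z\in G$, the right side tends to
$\psi_i(z)+2(u(z)-\log R)$, which is less than $\psi_i(z)$.

Recall that the two entries of \eqref{psi} differ almost everywhere. It
follows that every subsequence has a further subsequence along which
$N_j^{-1}\log|H_j|\to\psi_i$ almost everywhere in $G$. By Lemma
\ref{standard} ii), the sequence converges to $\psi_i$ in $\Lloc(G)$. By
Lemma \ref{standard} iii) and \eqref{mass}, there is $\kappa'>\kappa$ such
that $H_j$ has at least $\kappa'N_j$ zeros in $G$ for all large $j$, of
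either parity. Together with the zeros of $W_j$, this gives at least
$n_j+\kappa'N_j\ge\tau_j+m$ zeros, as claimed.

4. Let $q$ be a monic polynomial of degree $m$ whose zeros lie in
$E_\mu(R)\setminus\Sigma$ and outside the polar set $\bigcup K_k$. Choose
a constant $c_0$ such that $\Phi=c_0+\sum B_j$ does not vanish at these
zeros. Put
$$
f=\Phi/q,\qquad \sigma_j=c_0+\sum_{l<j}B_l .
$$
For large $j$ and $\tau_{j-1}+m\le n<\tau_j+m$, choose the $n+1$ zeros of
$w_{n+1}$ among the zeros of $\Phi-\sigma_j$ in $\Sigma$, including all
those of $W_{j-1}$. This is possible by part 3. The finitely many
remaining $w_n$ are arbitrary. Since $n_{j-1}/n\to1$, the table has
distribution $\mu$. As $qf-\sigma_j=\Phi-\sigma_j$ and
$\deg\sigma_j\le n-m$, we obtain
\begin{equation}\label{row}
\Pi_{n,m}=\sigma_j/q,\qquad \tau_{j-1}+m\le n<\tau_j+m .
\end{equation}

Clearly $R_{\mu,m}\ge R$. For $n=\tau_j+m$ we have
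$\Pi_{n,m}-\Pi_{n-1,m}=B_j/q$, and we may take for $Q_n$ a fixed multiple
of $q$. Both choices of the $K_k$ made below leave infinitely many free
points. If $f$ continued to $E_\mu(R')$ with at most $m$ poles for some
$R'>R$, then \eqref{upper} for $R'$ would contradict \eqref{B3}. Thus
$R_{\mu,m}=R$.

For i) and ii), add a point of $S$ to $Z$ and take $K_k$ and
$\varepsilon_k$ from Lemma \ref{exhaust}. Then i) follows from \eqref{B2}
and \eqref{row}. Every $z\notin Z\cup S$ is free, so ii) follows from
\eqref{B3} and \eqref{row} if $q(z)\ne0$. If $q(z)=0$, then
$\Pi_{n,m}(z)=\infty$ for large $n$, and ii) is trivial.

For iii), let $K_k$ be the compact polar set
$\{z\in K:\rho_\mu(z)\ge\rho_\mu^*(K)+1/k\}$ together with a fixed point
of $S$. Let $\varepsilon_k=1/(k+1)$, and take the zeros of $q$ outside
$K$. All points outside $K\cup S$ are free. Since $\rho_\mu$ is continuous
on $K$, we may apply \eqref{B1} to
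$\{z\in K:\rho_\mu(z)\le\rho^*_\mu(K)+1/k\}$. Combining this with
\eqref{B2} and letting $k\to\infty$, we get
$$
\limsup_{j\to\infty}\|B_j\|_K^{1/n_j}\le\rho^*_\mu(K)/R<1 .
$$
With \eqref{row} this gives the upper bound in iii). The lower bound is in
Corollary \ref{exact}.
\end{proof}

Thus the set $Z$ in Theorem \ref{rate} can be any polar set of type
$F_\sigma$, apart from points of $S$, and Corollary \ref{divergence}
cannot be improved. Theorem \ref{sharp} is proved for sets $\Sigma$ that
come close to $\partial D_{\mu,m}$. We do not determine the exceptional
sets for each prescribed $\Sigma$; by Remark \ref{newton} they are empty
off $\Sigma$ when $\Sigma$ is a single point. Finally, part iii) and
Theorem \ref{main} identify the compact sets for which the conclusion of
Theorem A is valid.

\begin{cor}
Let $\mu$, $\Sigma$, and $R$ be as in Theorem \ref{sharp}, and let
$K\subset E_\mu(R)\setminus S$ be a nonempty compact set. The inequality
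$$
\limsup_{n\to\infty}\|f-\Pi_{n,m}\|_K^{1/n}\ge
\frac{\rho_\mu(K)}{R_{\mu,m}}
$$
holds for every $f$ with $R_{\mu,m}=R$ and every table in $\Sigma$ with
distribution $\mu$ if and only if $\rho^*_\mu(K)=\rho_\mu(K)$. In
particular, it fails for some $f$ and some table whenever $K$ is polar.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BC} M. Bello Hern\'andez and B. de la Calle Ysern,
\emph{Meromorphic continuation of functions and arbitrary distribution of
interpolation points}, J. Math. Anal. Appl. \textbf{403} (2013), 107--119;
arXiv:1211.5573.

\bibitem{calle} B. de la Calle Ysern, \emph{The Jentzsch--Szeg\H{o}
theorem and balayage measures}, Constr. Approx. \textbf{40} (2014),
307--327.

\bibitem{CM} B. de la Calle Ysern and J. M\'inguez Ceniceros, \emph{Rate
of convergence of row sequences of multipoint Pad\'e approximants}, J.
Comput. Appl. Math. \textbf{284} (2015), 155--170.

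\bibitem{gonsaff} A. A. Gonchar, \emph{On a theorem of Saff}, Mat. Sb.
\textbf{94(136)} (1974), 152--157.

\bibitem{gonrows} A. A. Gonchar, \emph{Poles of rows of the Pad\'e table
and meromorphic continuation of functions}, Mat. Sb. \textbf{115(157)}
(1981), 590--613.

\bibitem{grothmann} R. Grothmann, \emph{Distribution of interpolation
points}, Ark. Mat. \textbf{34} (1996), 103--117.

\bibitem{hormander} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, Springer, Berlin, 1983.

\bibitem{kovacheva} R. K. Kovacheva, \emph{Distribution of points of
interpolation and of zeros of exact maximally convergent multipoint Pad\'e
approximants}, arXiv:1503.00472.

\bibitem{lelong} P. Lelong, \emph{On a problem of M. A. Zorn}, Proc. Amer.
Math. Soc. \textbf{2} (1951), 11--19.

\bibitem{MN} D. Ma and T. S. Neelon, \emph{On convergence sets of formal
power series}, arXiv:1205.2577.

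\bibitem{ransford} T. Ransford, \emph{Potential Theory in the Complex
Plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{sathaye} A. Sathaye, \emph{Convergence sets of divergent power
series}, J. Reine Angew. Math. \textbf{283/284} (1976), 86--98.

\bibitem{wallin} H. Wallin, \emph{Potential theory and approximation of
analytic functions by rational interpolation}, Lecture Notes in Math.
\textbf{747}, Springer, Berlin, 1979, 434--450.

\bibitem{walsh} J. L. Walsh, \emph{Overconvergence, degree of convergence,
and zeros of sequences of analytic functions}, Duke Math. J. \textbf{13}
(1946), 195--234.

\end{thebibliography}

\end{document}
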